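\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\df}{def}
\newcommand{\ep}{Erd\H{o}s-P\'osa}

\title{An exact Erd\H{o}s-P\'osa function for long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mousset, Noever, \v{S}kori\'c and Weissenberger proved that if a graph has no $k$ vertex-disjoint cycles of length at least $l$, then all such cycles can be met by $6kl+\mathcal O(k\log k)$ vertices. We show that $2\lceil l/2\rceil(k-1)$ vertices suffice whenever $l\ge(\log_2 2k)^c$, where $c$ is an absolute constant. This is best possible for even $l$, and within $k-1$ of the optimum for odd $l$. The case $k=2$ proves a conjecture of Birmel\'e, Bondy and Reed for all large even $l$, and misses it by one vertex for large odd $l$. We also obtain the exact tree-width bound $kl-2$ for even $l$ in the same range.
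\end{abstract}

\section{Introduction}

Fix an integer $l\ge3$. Call a cycle \emph{long} if its length is at least $l$, and call a set of vertices a \emph{transversal} if it meets every long cycle. Let $f(l,k)$ be the least integer such that every graph without $k$ vertex-disjoint long cycles has a transversal of size at most $f(l,k)$. For $l=3$, the order of this function was found by Erd\H{o}s and P\'osa~\cite{EP}.

\begin{theorem*}
In a graph without $k$ vertex-disjoint cycles, some $\mathcal O(k\log k)$ vertices meet all cycles.
\end{theorem*}

That $f(l,k)$ is always finite follows from work of Thomassen~\cite{Th}. Birmel\'e, Bondy and Reed~\cite{BBR} obtained the bound $\mathcal O(lk^2)$, and Fiorini and Herinckx~\cite{FH} the bound $\mathcal O(lk\log k)$. The order of magnitude was then settled by the following result.

\begin{theorem}[Mousset, Noever, \v{S}kori\'c and Weissenberger~\cite{MNSW}]\label{thm:mnsw}
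For $l\ge3$ and $k\ge2$ we have $f(l,k)\le 6kl+10k\log_2k+10k\log_2\log_2k+40k$.
\end{theorem}

The complete graph on $kl-1$ vertices shows that $f(l,k)\ge(k-1)l$. Birmel\'e, Bondy and Reed conjectured that equality holds for $k=2$. This is known for $l=3$~\cite{Lo} and for $l\in\{4,5\}$~\cite{Bi1}. For general $l$, their bound $f(l,2)\le2l+3$ was lowered to $5l/3+29/2$ by Meierling, Rautenbach and Sasse~\cite{MRS}, and to $3l/2+7/2$ by Ma and Zu~\cite{MZ}. To our knowledge, the leading constant of $f(l,k)$ as $l\to\infty$ was not known for any $k\ge2$. We prove that the complete graph is extremal, up to a parity term, as soon as $l$ is polylogarithmic in $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that for all $k\ge2$ and $l\ge(\log_22k)^c$,
\[ f(l,k)\le 2\lceil l/2\rceil(k-1). \]
Thus in this range $f(l,k)=(k-1)l$ if $l$ is even, and $(k-1)l\le f(l,k)\le(k-1)(l+1)$ if $l$ is odd.
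\end{theorem}

Using Theorem~\ref{thm:mnsw} for the remaining values of $l$, we get
\[ f(l,k)\le(k-1)(l+1)+\mathcal O(k\log^ck)\qquad\text{for all }k\ge2\text{ and }l\ge3. \]
The hypothesis of Theorem~\ref{thm:main} is necessary apart from the power of the logarithm. Indeed, cubic graphs of large girth give $f(l,k)\ge\frac18k\log_2k$ for infinitely many $k$ and all $l<\frac12\log_2k$; see~\cite{MNSW}. Our value of $c$ is very large, and we do not obtain the exact value of $f(l,k)$ for odd $l$.

The proof shows that a minimal counterexample contains a cycle of length exactly $2\lceil l/2\rceil$, which can then be deleted. It borrows several ideas. Our notion of rank comes from tangles~\cite{RS} and from the bramble arguments in~\cite{GHOR}. The logarithmic term in the induction hypothesis forces expansion, in the manner of Koml\'os and Szemer\'edi~\cite{KS}. Adjusting the length of a cycle by small gadgets, and joining cycles that carry such gadgets, follows Pokrovskiy and Sudakov~\cite{PS} and Liu and Montgomery~\cite{LM}. Interlacing bundles of chords were used by Gir\~ao, Kittipassorn and Narayanan~\cite{GKN}. The maximal subgraph without short cycles in Section~\ref{sec:ladder} is adapted from~\cite{EP,MNSW}.

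\paragraph{Notation}
Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. We write $\nu(G)$ for the maximum number of disjoint long cycles in $G$, and $\tau(G)$ for the minimum size of a transversal. A subgraph is often identified with its vertex set, so $|C|$ is the length of a cycle $C$. An \emph{arc} is a subpath of a path or cycle. An \emph{$A$--$B$ path} runs from $A$ to $B$ and has no inner vertex in $A\cup B$.

\paragraph{Tree-width}
Suppose that $G$ has no $k$ disjoint long cycles. Gollin, Hendrey, Oum and Reed~\cite{GHOR} showed that $\tw(G)\le 3kl/2+\mathcal O(k^2\log k)$, and that $\tw(G)\le2l+\mathcal O(\sqrt l)$ if $k=2$. The bound $6kl+\mathcal O(k\log k)$ is due to Joret and Micek~\cite{JM}, following~\cite{MNSW}. Both~\cite{GHOR} and~\cite{JM} also allow the cycles to have different prescribed lengths. For equal lengths we get the following.

\begin{corollary}
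Let $k\ge2$ and $l\ge(\log_22k)^c$. If $\nu(G)<k$, then $\tw(G)\le kl-2$ for even $l$, and $\tw(G)\le kl+k-3$ for odd $l$.
\end{corollary}
\begin{proof}
A graph without long cycles has tree-width at most $l-2$~\cite{Bi2}, so $\tw(G)\le\tau(G)+l-2$. Now apply Theorem~\ref{thm:main}.
\end{proof}

The complete graph on $kl-1$ vertices attains the first bound.

\section{Proof of the main result}

Besides the theorems above and those of Menger and Erd\H{o}s-Szekeres, we need two results. The first is implicit in~\cite{MNSW} and is stated in~\cite[Theorem 3]{JM}. The second is a standard consequence of Mader's min-max theorem~\cite{Ma}; it is used in a similar way in~\cite{SV}.

\begin{theorem}\label{thm:gap}
If $\nu(G)\le\nu$, where $\nu\ge1$, and $G$ has no cycle with length in $[l,6l]$, then $\tau(G)=\mathcal O(\nu\log2\nu)$.
\end{theorem}

Given disjoint subgraphs $R_1,\dots,R_r$, a \emph{link} is a path that joins two different $R_i$ and has no inner vertex in any of them.

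\begin{theorem}[Mader]\label{thm:mader}
If the maximum number of disjoint links is $m$, then some set of at most $2m$ vertices meets all links.
\end{theorem}

Fix $k\ge2$ and $l\ge(\log_22k)^c$, and put
\[ l^*=2\lceil l/2\rceil,\quad n=\lceil\log_2kl\rceil,\quad K=n^{14},\quad h=K^{200},\quad \lambda=\lceil l/h\rceil,\quad \Delta=l/n^6. \]
We have $l\ge2^c$ and $n\le l^{1/c}+\log_2l$. By taking $c$ large, we may therefore assume that $n$ exceeds any given absolute constant and that $l\ge h^{30}$. The notation $o(1)$ refers to $n\to\infty$. Let $\phi(0)=0$ and
\[ \phi(x)=xl\bigl(1-n^{-12}+n^{-13}\log_2x\bigr)-\Delta\qquad(1\le x<k). \]
Then $\phi$ is increasing, $\phi(x)\le xl$, and
\begin{equation}\label{eq:phi}
\phi(x)+\phi(y)\le\phi(x+y)-\Delta-xl/n^{13}\qquad(1\le x\le y,\ x+y<k).
\end{equation}

\begin{proposition}\label{prop}
If $\nu(G)<k$ and $G$ has no cycle of length exactly $l^*$, then $\tau(G)\le\phi(\nu(G))$.
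\end{proposition}

This implies Theorem~\ref{thm:main}. Given a graph with $\nu(G)<k$, delete a maximal family of disjoint cycles of length $l^*$. If there are $i$ of them, the proposition gives $\tau(G)\le il^*+(k-1-i)l\le(k-1)l^*$.

To prove the proposition we measure how strongly a set is attached to the long cycles. For $X\subseteq V(G)$, let $\beta(X)$ be the union of the components of $G-X$ that contain a long cycle. The \emph{rank} of $Y\subseteq V(G)$ is
\[ \rho(Y)=\rho_G(Y)=\min\{|X| : Y\cap\beta(X)=\emptyset\}. \]
As $\beta(X)$ shrinks when $X$ grows, $\rho$ is monotone and subadditive. The definition also gives $\rho(Y)\le\min\{|Y|,\tau(G)\}$ and
\begin{equation}\label{eq:rho}
\rho(Y)\ge\tau(G)-\tau(G-Y),\qquad \rho_G(Y)-|Z|\le\rho_{G-Z}(Y)\le\rho_G(Y),
\end{equation}
where $Z$ is any set disjoint from $Y$.

A set $U$ is \emph{free} if $|U\setminus\beta(X)|\le2|X|$ for every $X$; in particular $\rho(U)\ge|U|/2$. A family of disjoint paths is \emph{firm} if, for every $j$, each set meeting $j$ of the paths has rank at least $j/3$. Firmness is kept when we pass to a subfamily or replace paths by subpaths.

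\begin{lemma}\label{lem:free}
Every set $Y$ contains a free set of size $\rho(Y)$. A family of disjoint paths that all meet a free set $U$ is firm.
\end{lemma}
\begin{proof}
Let $T$ be a minimum transversal. If $X$ separates $Y$ from $T$, then $Y\cap\beta(X)=\emptyset$. So there are $\rho(Y)$ disjoint $Y$--$T$ paths. For any $X$, the set $X\cup(T\cap\beta(X))$ is a transversal, whence $|T\setminus\beta(X)|\le|X|$. A path that starts outside $\beta(X)$ meets $X$ or ends in $T\setminus\beta(X)$. Hence the initial vertices of our paths form a free set.

For the second statement, a path not contained in $\beta(X)$ meets $X$ or $U\setminus\beta(X)$. There are at most $3|X|$ such paths in the family.
\end{proof}

The next lemma lets us connect sets by paths that are much shorter than $l$. Its proof is deferred to Section~\ref{sec:ladder}.

\begin{lemma}\label{lem:ladder}
Suppose that $\nu(G)\le\nu$, where $1\le\nu<k$, and let $R_1,\dots,R_r$ be disjoint paths in $G$. Then a firm family of disjoint links, each of length at least $\lambda$, has fewer than $h^{15}(\nu+r)$ members.
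\end{lemma}

Until the end of Section~\ref{sec:many}, let $G$ be a counterexample to Proposition~\ref{prop} with as few vertices as possible, and let $\nu=\nu(G)\ge1$.

\begin{lemma}\label{lem:min}
The following hold.
\begin{enumerate}[(i)]
\item For every $X$, the graph $\beta(X)$ has at most $1+|X|/\Delta$ components, and only one if $|X|\le\Delta$.
\item The union of $j<\nu$ disjoint long cycles has rank at least $jl(1-n^{-12})$. If $\nu=1$, then every long cycle has rank at least $l-2\Delta$.
\item If $U_1,U_2$ are subsets of a free set, then there are at least $\min\{|U_1|,|U_2|\}/(4n^{13})$ disjoint $U_1$--$U_2$ paths.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\beta(X)$ has $q\ge2$ components, then minimality and~\eqref{eq:phi} give $\phi(\nu)<\tau(G)\le|X|+\phi(\nu)-(q-1)\Delta$. Since also $\tau(G)>\phi(1)>\Delta$, this proves (i). By~\eqref{eq:rho}, the union of $j$ disjoint long cycles has rank at least $\phi(\nu)-\phi(\nu-j)$, which proves (ii).

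For (iii), let $X$ separate $U_1$ from $U_2$. Split $G-X$ into graphs $G_1,G_2$ with no edges between them and $U_i\subseteq G_i\cup X$, say with $\nu(G_1)\le\nu(G_2)$. If $\nu(G_1)\ge1$, then minimality and~\eqref{eq:phi} give $|X|\ge\nu(G_1)l/n^{13}$. In any case, $G_1$ has a transversal $X_1$ with $|X_1|\le n^{13}|X|$. As $U_1$ misses $\beta(X\cup X_1)$, we get $|U_1|\le4n^{13}|X|$. Menger's theorem finishes the proof.
\end{proof}

We will find a cycle of length $l^*$ in $G$ by means of two operations.

The first is \emph{merging}. Let $C_1,C_2$ be disjoint cycles with arcs $A_1,A_2$, and take two disjoint $C_1$--$C_2$ paths that join $A_1$ to $A_2$. Add these paths, and delete the edges and inner vertices of the subpaths of $A_1$ and $A_2$ between their ends. The result is a single cycle, which has lost vertices only from $A_1\cup A_2$. If three such paths are available, we can ensure that the new length is congruent to $|C_1|+|C_2|$ modulo $2$. To see this, colour each $A_i$ properly with $0$ and $1$, and choose two paths for which the length plus the colours of the ends has the same parity.

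The second is \emph{toggling}. A \emph{switch} consists of a cycle $F$, its \emph{body}, and a path with distinct ends on $F$ and otherwise disjoint from $F$, its \emph{handle}. These ends divide $F$ into two \emph{routes}. A cycle other than $F$ \emph{uses} a route if it contains that route and no other vertex of $F$. Toggling the switch replaces this route by the other one.

\subsection{Few disjoint long cycles}\label{sec:few}

Here we assume that $\nu\le h^8$. Let $b=l/10^4$ if $\nu=1$, and $b=\Delta/2$ otherwise, so that $l/n^7\le b\le l/10^4$. By Lemma~\ref{lem:min}, $\beta(X)$ is connected whenever $|X|\le2b$, and
\begin{equation}\label{eq:tight}
\rho(C)\ge l-b/n^5\quad\text{for every long cycle }C.
\end{equation}
Call $G'=G-Z$ \emph{admissible} if $|Z|\le b$. In such a graph, $\tau(G')\ge0.999l$, every long cycle has rank at least $0.999l$, and $\beta(X)$ is connected whenever $|X|\le b$. Put
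\[ \sigma_1=b/n^4,\qquad\sigma_2=b/n^2,\qquad t=l/n^{12}\le\sigma_1/n. \]
We treat these numbers as integers; all estimates leave room for rounding.

\begin{lemma}\label{lem:link}
Let $I,J$ be disjoint paths or cycles in an admissible graph, with $\rho(I)\ge s$ and $\rho(J)\ge2s$, where $s\le b$. For every set $Z$, there are at least $s-|Z|-\lambda$ disjoint $I$--$J$ paths of length less than $\lambda$ that avoid $Z$.
\end{lemma}
\begin{proof}
Take a free set $U\subseteq J$ of size $\rho(J)$, so that $\rho(U)\ge s$. If $|X\cup Z|<s$, then $I$ and $U$ both meet the connected graph $\beta(X\cup Z)$. So there are $s-|Z|$ disjoint $I$--$U$ paths avoiding $Z$. They contain a firm family of $I$--$J$ paths. Apply Lemma~\ref{lem:ladder} to spanning paths of $I$ and $J$, and note that $h^{15}(\nu+2)\le\lambda$.
\end{proof}

\begin{lemma}\label{lem:shorten}
Let $C$ be a long cycle of length at most $6l$ in an admissible graph. Let $|Z|\le b/1000$, and suppose that $C-Z$ has at most $n$ components. Then there is a cycle $C'$ with $|C|-t\le|C'|<|C|$ that has the same edges incident with $Z$ as $C$.
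\end{lemma}
\begin{proof}
Split $C$ into four arcs of rank at least $l/5$. By subadditivity, the second and fourth contain arcs $A$ and $A'$ with at most $b/4$ vertices and rank at least $b/125$. Lemma~\ref{lem:link} gives $b/3$ disjoint paths of length less than $\lambda$ between the two components of $C-A-A'$, all avoiding $Z\cup A\cup A'$. Cut $C-Z-A-A'$ into at most $25n^{12}$ arcs with at most $t/4$ vertices each. Some two of these, $I$ and $J$, are joined by more than $5\lambda$ of the paths. Choose two such paths $P_1,P_2$ whose ends on $I$ are at least $5\lambda$ apart.

Add $P_1,P_2$ to $C$, and delete the edges and inner vertices of the subpaths of $I$ and $J$ between their ends. If the result is one cycle, it is as required. Otherwise we have two cycles, each containing one component of $C-I-J$. These components contain $A$ and $A'$, respectively. Lemma~\ref{lem:link}, with $s=b/250$, gives $b/1000$ disjoint paths of length less than $\lambda$ between them, all avoiding $Z\cup I\cup J\cup P_1\cup P_2$. As before, two of these paths join the same two arcs of $C-Z-I-J$ with at most $t/4$ vertices. Merge the two cycles along them. In total we have deleted between $5\lambda$ and $t$ edges and added fewer than $4\lambda$.
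\end{proof}

Define $\df(Y)=|Y|-\rho(Y)$. This function is monotone, is superadditive on disjoint sets, and grows by at most one when a vertex is added. A \emph{$\sigma$-cycle} is a cycle $F$ with $\sigma\le|F|\le20\sigma$ and $\df(F)\le\sigma/10$. By~\eqref{eq:rho}, a $\sigma$-cycle of an admissible graph is also a $\sigma$-cycle of $G$.

\begin{lemma}\label{lem:cycles}
\begin{enumerate}[(i)]
\item Every admissible graph has a long cycle of length less than $l+t$.
\item Every admissible graph has a $\sigma$-cycle, for each $\sigma\in\{\sigma_1,\sigma_2\}$.
\item If $G$ has an odd long cycle of length at most $l+2t$, then it has an odd $\sigma_1$-cycle.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Theorem~\ref{thm:gap}, a shortest long cycle has length at most $6l$. Apply Lemma~\ref{lem:shorten} to it with $Z=\emptyset$.

(ii) The cycle $C$ from (i) has $\df(C)\le0.002l$. By superadditivity it has an arc $R$ with $15\sigma$ vertices and $\df(R)\le\sigma/20$. Split $R$ into consecutive arcs $I,A,J$ with $7\sigma,\sigma,7\sigma$ vertices. Lemma~\ref{lem:link}, with $s=3\sigma$, gives an $I$--$J$ path of length less than $\lambda$ avoiding $A$. Together with a subpath of $R$ it forms a $\sigma$-cycle.

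(iii) By~\eqref{eq:tight}, the given cycle $C$ has $\df(C)\le\sigma_1/20$. As long as $|C|>20\sigma_1$ and $\df(C)\le\sigma_1/10$, do the following. Split $C$ into consecutive arcs $I,A,J,A'$ with $|A|=|A'|=\sigma_1$ and $|I|,|J|\ge9\sigma_1$. Lemma~\ref{lem:link}, with $s=4\sigma_1$, gives an $I$--$J$ path of length less than $\lambda$ avoiding $A\cup A'$. This path forms two cycles with $C$. Replace $C$ by the odd one. The length drops by at least $\sigma_1/2$ and stays at least $\sigma_1$, while $\df(C)$ grows by at most $\lambda$. There are at most $4l/\sigma_1$ steps, and $4l\lambda/\sigma_1\le\sigma_1/20$. So we end with an odd $\sigma_1$-cycle.
\end{proof}

\begin{lemma}\label{lem:switch}
Let $G'$ arise from $G$ by deleting at most $b/2$ vertices, and let $F$ be a $\sigma_1$-cycle of $G'$. Suppose that $1\le d\le\sigma_1/2$ and $d\equiv|F|\pmod2$. Then $G'$ contains a switch with body $F$ and at most $21\sigma_2$ vertices, whose routes differ in length by $d$ and whose handle has rank at least $2\sigma_2/5$.
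\end{lemma}
\begin{proof}
Take a $\sigma_2$-cycle $B$ in the admissible graph $G'-F$. By Lemma~\ref{lem:link}, $G'$ has at least $0.9|F|-\lambda>|F|/2$ disjoint $F$--$B$ paths of length less than $\lambda$. The set of their ends on $F$ meets its own rotation by $(|F|-d)/2$. Hence two of the paths start at vertices that divide $F$ into arcs whose lengths differ by $d$. Join their other ends by the arc of $B$ of larger rank to form the handle.
\end{proof}

We now construct disjoint switches with differences $d_1,d_2,\dots$, taking each in the graph left after deleting the previous ones. We stop once $D_i=d_1+\dots+d_i\ge t$. There are two cases.
\begin{itemize}
\item If $G$ has an odd $\sigma_1$-cycle, take it as the first body, with $d_1=1$. Choose $d_{i+1}\in\{D_i,D_i+1\}$ with the parity of the next body. Then every integer in $[0,D_i]$ is a sum of some of $d_1,\dots,d_i$.
\item Otherwise all bodies are even, and we take $d_i=2^i$. Then every even integer in $[0,D_i]$ is such a sum.
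\end{itemize}
In both cases $d_i\le t+2$, and there are at most $n$ switches. They have at most $21n\sigma_2\le b/2$ vertices in total, so Lemmas~\ref{lem:cycles} and~\ref{lem:switch} apply throughout. Let $Z$ be the union of the bodies, so that $|Z|\le20\sigma_2/n$.

Take a long cycle $C$ of length less than $l+t$ that avoids all the switches. We merge the switches into $C$ one at a time. While some remain, Lemma~\ref{lem:link} gives $\sigma_2/10$ disjoint paths of length less than $\lambda$ from $C$ to a remaining handle, all avoiding $Z$. Stop each path when it first meets any remaining handle. Outside $Z$, the cycle $C$ and these handles can be cut into at most $3n^{12}$ arcs with at most $t$ vertices each. So two of the paths join the same two arcs. Along them, merge $C$ with the cycle formed by the handle in question and its longer route. This increases $|C|$ by at least $1$ and at most $22\sigma_2$, and keeps $C$ disjoint from the other remaining switches.

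We end with a cycle of length between $l^*$ and $2l$ that uses all the longer routes. Let $C$ be a shortest such cycle. Then $|C|<l^*+t$ by Lemma~\ref{lem:shorten}. In the second case above, $|C|$ is even by Lemma~\ref{lem:cycles}(iii). In both cases, then, $|C|-l^*$ is a sum of some of the $d_i$. Toggling these switches gives a cycle of length $l^*$, a contradiction.

\subsection{Many disjoint long cycles}\label{sec:many}

Now assume that $\nu>h^8$. Lemma~\ref{lem:ladder} is then too weak to control the paths between two given arcs. We use it instead to show that most arcs of a large family are close to each other. Put
\[ l_i=K^{200-10i}\lambda=(1+o(1))\,l/K^{10i}\quad(1\le i\le6),\qquad\Lambda=K^2\lambda. \]

A \emph{rail system} is a family of disjoint paths, called \emph{rails}, with $l_1$ vertices each, whose union $W$ satisfies
\[ l\nu/h^5\le|W|\le6l\nu\qquad\text{and}\qquad\rho(W)\ge|W|/12. \]
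Note that $|W|\ge h^3l$. Given a rail system, fix a free set $U\subseteq W$ of size $\rho(W)$, and cut the rails into \emph{segments} with $\lambda$ vertices each. The \emph{weight} of a set of segments is the number of vertices of $U$ in them. A subset of $V(G)$ is \emph{saturated} if it contains every segment that it meets. We write $\overline Y$ for the smallest saturated set containing $Y$.

For saturated $X$, let $\Gamma(X)$ be the graph whose vertices are the segments disjoint from $X$. Two of them are adjacent if $G-X$ contains a path between them of length less than $\lambda$ with no inner vertex in $W$. A segment is \emph{central for $X$} if it is a vertex of $\Gamma(X)$ and the ball of radius $2nK$ around it has weight more than $|U|/2$.

\begin{lemma}\label{lem:central}
If $X$ is saturated and $|X|\le|W|/K$, then the segments that are not central for $X$ have weight at most $|U|/100$.
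\end{lemma}
\begin{proof}
Let $\mathcal A$ be a set of vertices of $\Gamma(X)$ with weight between $|U|/200$ and $|U|/2$. By Lemma~\ref{lem:min}(iii), there are $3|W|/K$ disjoint paths from the part of $U$ in $\mathcal A$ to the rest of $U$. Each contains a path from a segment in $\mathcal A$ to a segment outside $\mathcal A$ with no inner vertex in $W$. These subpaths form a firm family, and at most $|W|/K$ of them meet $X$. There are at most $6h\nu$ segments, so by Lemma~\ref{lem:ladder} at most $h^{17}\nu\le|W|/K$ of the subpaths have length at least $\lambda$. Hence $\mathcal A$ has at least $|W|/(K\lambda)$ neighbours outside $\mathcal A$. As there are only $|W|/\lambda$ segments, the ball of radius $K$ around any set of weight at least $|U|/200$ has weight more than $|U|/2$.

Suppose that the ball of radius $r$ around a set has weight more than $|U|/2$, and split the set into two halves. Around one half, the ball of radius $r$ has weight more than $|U|/4$, so the ball of radius $r+K$ has weight more than $|U|/2$. After at most $n$ halvings we reach a single segment. Thus every vertex set of $\Gamma(X)$ of weight at least $|U|/200$ contains a central segment. Finally, the segments that meet $X$ have weight at most $|X|\le|U|/200$.
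\end{proof}

For saturated $Z$, let $\mu_Z(Y)$ be the least size of a saturated set $X$ such that $Y$ meets no segment central for $Z\cup X$. This has the following properties.
\begin{enumerate}[(a)]
\item $\mu_Z$ is monotone and subadditive, and $\mu_Z(Y)=\mu_Z(\overline Y)\le|\overline Y|$. If $Z'\supseteq Z$ is saturated, then $\mu_Z(Y)-|Z'\setminus Z|\le\mu_{Z'}(Y)\le\mu_Z(Y)$.
\item If $\mu_Z(Y),\mu_Z(Y')>q\Lambda$, then $G-Z$ contains $q$ disjoint $Y$--$Y'$ paths $P$, each with $|\overline P|\le\Lambda$.
\item If $|Z|\le|W|/(2K)$ and $|Y\cap U|>|U|/100$, then $\mu_Z(Y)>|W|/(2K)$.
\end{enumerate}
Property (a) holds because enlarging $X$ creates no new central segments, and (c) follows from Lemma~\ref{lem:central}. For (b), two central segments have distance at most $4nK$ in $\Gamma(Z)$. This gives a path $P$ with $|\overline P|\le(8nK+1)\lambda\le\Lambda$. Add $\overline P$ to $Z$ and repeat.

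\begin{lemma}\label{lem:bead}
Let $Z$ be saturated with $|Z|\le|W|/h^2$, and let $\sigma\in\{l_1,l_4\}$. Then $G-Z$ has a cycle $B$ with $|\overline B|\le2\sigma$ that contains a union $A$ of segments with $\mu_Z(A)\ge\sigma/K^3$.
\end{lemma}
We call such a cycle a \emph{$\sigma$-bead}. Note that $|B|\ge|A|\ge\sigma/K^3$.
\begin{proof}
All arcs in this proof are unions of segments. Cut the rails into arcs with $\sigma$ vertices. Those meeting $Z$ have at most $|Z|\sigma/\lambda\le|W|/h$ vertices in total. By (c) and subadditivity, one of the others, say $R$, has $\mu_Z(R)\ge\sigma/(2K)$. Split $R$ into three arcs, each with $\mu_Z\ge\sigma/(7K)$. Cut the middle one into at most $10K$ arcs with at most $\sigma/(8K)$ vertices each. One of these, $A$, has $\mu_Z(A)\ge\sigma/K^3$. By (a) and (b), the two outer arcs are joined by a path $P$ in $G-Z-A$ with $|\overline P|\le\Lambda$. Then $P\cup R$ contains a cycle through $A$.
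\end{proof}

Call a switch $\Theta$ in $G-Z$ \emph{good for $Z$} if $|\overline\Theta|\le3l_1$, its body $F$ has $|\overline F|\le20l_2$, and its handle has $\mu_Z\ge l_1/K^4$.

\begin{lemma}\label{lem:assemble}
Let $Z$ be saturated with $|Z|+hl\le|W|/h^2$. Suppose we are given at most $K$ disjoint switches (possibly none) that are good for $Z$, each with a chosen route. Suppose also that the cycles formed by the handles and the chosen routes have even total length. Then $G-Z$ has an even cycle $C$ that uses all chosen routes and satisfies $l\le|C|\le l+l_3$ and $|\overline C|\le hl$.
\end{lemma}
\begin{proof}
Let $Z^*$ be the union of $Z$ and the saturations of the bodies. We maintain a cycle $C$ and a list of \emph{pending} cycles, all pairwise disjoint, with even total length. The cycles formed by the handles and chosen routes are pending at the start. Take two disjoint $l_1$-beads that avoid $Z$ and the switches. If one is even, let it be $C$ and discard the other. Otherwise let one be $C$ and make the other pending. Let $A\subseteq C$ be the union of segments given by Lemma~\ref{lem:bead}.

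Suppose that some cycle is pending. As we check below, $C$ and all pending cycles have $\mu_{Z^*}\ge l_4/K^3>K^{121}\Lambda$. By (b), $G-Z^*$ contains $K^{121}$ disjoint paths from $C$ to a pending cycle. Stop each when it first meets any pending cycle. Outside the bodies, $C$ and the pending cycles can be cut into at most $3K^{60}$ arcs with at most $l_6$ vertices each. So three of the paths join the same two arcs. Use them to merge $C$ with a pending cycle, preserving the parity of the total length.

Suppose that no cycle is pending, so $|C|$ is even. If $|C|\ge l$, we stop. Otherwise take two disjoint $l_4$-beads that avoid $Z^*\cup\overline C$. Make an even one pending, or both if both are odd.

Merging an $l_4$-bead increases $|C|$ by at least $l_4/K^3-2l_6\ge l_4/K^4$. So there are at most $3K^{44}$ merges in all. The saturations of the switches, the beads used and the connecting paths therefore have at most $hl/2$ vertices in total, and Lemma~\ref{lem:bead} always applies. At most $3K^{44}l_6$ vertices of $A$ are ever lost, which also bounds the total size of the segments of $A$ that $C$ no longer meets. Hence, by (a),
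\[ \mu_{Z^*}(C)\ge l_1/K^3-3K^{44}l_6-20Kl_2\ge l_4 \]
throughout. The cycles pending at the start have $\mu_{Z^*}\ge l_1/K^4-20Kl_2\ge l_4$, and the $l_4$-beads have $\mu_{Z^*}\ge l_4/K^3$ by their choice.

Finally, $|C|<l$ before the first $l_4$-bead is merged, and each round of $l_4$-beads adds at most $4l_4+4\Lambda\le l_3$ to $|C|$.
\end{proof}

We use this lemma with two different rail systems. For the first, take a maximal family of disjoint long cycles of length at most $6l$. Cut them into rails, discarding fewer than $l_1$ vertices of each cycle. By Theorem~\ref{thm:gap} and~\eqref{eq:rho}, the union $W$ of the rails has
\[ \rho(W)\ge\tau(G)-\mathcal O(\nu n)-\nu l_1\ge l\nu/2, \]
so this is a rail system. Apply Lemma~\ref{lem:assemble} repeatedly with no switches, letting $Z$ be the saturation of the cycles found so far. This gives $j=\lfloor\nu/h^4\rfloor$ disjoint cycles with lengths in $[l,l+l_3]$.

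Cut these $j$ cycles into rails in the same way. \emph{From now on, all notation refers to these new rails.} We have $j(l-l_1)\le|W|\le j(l+l_3)$, and Lemma~\ref{lem:min}(ii) gives $\rho(W)\ge jl(1-n^{-12})-jl_1$. So they form a rail system, and now
\[ |U|=\rho(W)=(1-o(1))|W|. \]

\begin{lemma}\label{lem:matching}
There is a family $\mathcal M$ of disjoint links between the rails, each of length less than $\lambda$, whose ends cover all but $o(|W|)$ vertices of $W$.
\end{lemma}
\begin{proof}
Suppose that $X$ meets all links. Then each component of $G-X$ meets at most one rail. Adding to $X$ the rails that meet $\beta(X)$, we get $\rho(W)\le|X|+l_1(1+|X|/\Delta)$ from Lemma~\ref{lem:min}(i). Thus $|X|\ge(1-o(1))|W|$. By Theorem~\ref{thm:mader}, there are $(1/2-o(1))|W|$ disjoint links. Discard the $o(|W|)$ links with no end in $U$. The rest form a firm family, so at most $h^{17}\nu=o(|W|)$ of them have length at least $\lambda$.
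\end{proof}

\begin{lemma}\label{lem:gadget}
Let $Z$ be saturated with $|Z|\le l$, and let $1\le d\le l_3$. There are a subgraph $\Theta$ of $G-Z$ with $|\overline\Theta|\le3l_1$ and an integer $a$ with $|a|\le l$ such that the following holds. For each $\eta\in\{1,-1\}$, the graph $\Theta$ contains a switch, good for $Z$, in which the length of the first route minus the length of the second is $a+\eta d$.
\end{lemma}
\begin{proof}
Cut the rails into \emph{blocks} with $l_2$ vertices. A block is \emph{rich} if it avoids $Z$ and has $\mu_Z\ge l_2/K^2$. The blocks meeting $Z$ have at most $hl=o(|W|)$ vertices. The union of the other blocks that are not rich has $\mu_Z\le|W|/K^2$, so by (c) it has at most $(0.01+o(1))|W|$ vertices. Call a vertex \emph{safe} if its block is rich and lies between two rich blocks of its rail. All but $(0.06+o(1))|W|$ vertices of $W$ are safe and are joined to a safe vertex by a member of $\mathcal M$ avoiding $Z$. Hence two such vertices $u,u'$ are the ends of an arc $E$ of length exactly $d$ on some rail.

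We define four disjoint paths in $G-Z-E$. The path $A_1$ starts at the rail neighbour of $u$ outside $E$, and follows the rail to the far end of the block adjacent to that of $u$. The path $A_2$ starts with the member of $\mathcal M$ at $u$, with $u$ removed. From its other end, it follows the rail there to the far end of an adjacent block. Define $A_3,A_4$ likewise at $u'$. If $A_2$ and $A_4$ arrive on the same rail, let them run away from each other. Each $A_i$ contains a rich block and has $|\overline{A_i}|\le3l_2$.

Let $Z_1=Z\cup\overline E$. Then $\mu_{Z_1}(A_i)\ge l_2/K^2-2l_3>4\Lambda$. By (b), take an $A_1$--$A_3$ path $P$ in $G-Z_1$ with $|\overline P|\le\Lambda$. Take an $l_1$-bead $B$ avoiding $Z_1\cup\overline P\cup\overline{A_1}\cup\dots\cup\overline{A_4}$. For each $i$, take four disjoint $A_i$--$B$ paths in $G-Z_1$ as in (b). Any three vertices miss some $A_i$ together with one of its four paths. By Menger's theorem, the union of the $A_i$ and these sixteen paths contains disjoint paths $P_1,\dots,P_4$, where $P_i$ starts at the first vertex of $A_i$ and meets $B$ exactly in its last vertex.

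The connected graph $A_1\cup P\cup A_3$ avoids $E\cup B$ and contains a $(P_1\cup P_2)$--$(P_3\cup P_4)$ path $Q$. After renaming, $Q$ joins a vertex $z\in P_1$ to $P_3$. Let $F$ be the cycle that runs from $u$ along $P_1$ to $z$, along $Q$, back along $P_3$ to $u'$, and along $E$ to $u$. There are three disjoint $F$--$B$ paths: from $u$ along $P_2$, from $u'$ along $P_4$, and from $z$ along the rest of $P_1$. Let $\Theta$ be their union with $F$ and $B$. Then $|\overline F|\le12l_2+2l_3+17\Lambda\le20l_2$ and $|\overline\Theta|\le3l_1$.

Any two of the three paths form a handle together with the arc of $B$ between their ends that has larger $\mu_Z$. This handle has $\mu_Z\ge l_1/(2K^3)$. Let $p$ and $p'$ be the lengths of the arcs of $F$ from $z$ to $u$ and to $u'$ that use no edge of $E$. A handle from $z$ to $u'$ gives routes of lengths $p+d$ and $p'$. A handle from $z$ to $u$ gives routes of lengths $p$ and $p'+d$. So $a=p-p'$ works.
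\end{proof}

We have no control over $a$, but we can cancel it. Fix $d$, and take $3n$ disjoint graphs from Lemma~\ref{lem:gadget}, with values $a_1,\dots,a_{3n}$. Since $2^{3n}>(3n+1)(6nl+1)$, two different index sets have the same size and the same sum of values. Removing their intersection gives disjoint nonempty sets $\mathcal P,\mathcal N$ with $|\mathcal P|=|\mathcal N|$ and $\sum_{\mathcal P}a_i=\sum_{\mathcal N}a_i$. Take the switch with $\eta=-1$ for one index in $\mathcal N$, and the switch with $\eta=1$ for all other indices in $\mathcal P\cup\mathcal N$. Choose the first route for indices in $\mathcal P$ and the second route for indices in $\mathcal N$. Toggling all these switches shortens a cycle using the chosen routes by exactly
\[ \sum_{i\in\mathcal P}(a_i+d)-\sum_{i\in\mathcal N}(a_i+d)+2d=2d. \]

Do this for every power of two $d$ with $1\le d\le l_3$. The resulting collection of switches can shorten a cycle by any even number up to $l_3$. Construct two such collections. This takes at most $6n^2\le K$ applications of Lemma~\ref{lem:gadget}, each with $Z$ the saturation of the earlier graphs, so that $|Z|\le3Kl_1\le l$. All the switches are disjoint and good for $\emptyset$.

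One of the two collections, or else their union, satisfies the parity condition of Lemma~\ref{lem:assemble}. That lemma, with $Z=\emptyset$, gives an even cycle $C$ using the chosen routes, with $0\le|C|-l^*\le l_3$. Toggling yields a cycle of length $l^*$. This contradiction proves Proposition~\ref{prop}, and with it Theorem~\ref{thm:main}, subject to Lemma~\ref{lem:ladder}.

\subsection{Proof of Lemma \ref{lem:ladder}}\label{sec:ladder}

In this subsection $G$ is any graph with $\nu(G)\le\nu$. Suppose that $\mathcal Q$ is a firm family of $m\ge h^{15}(\nu+r)$ disjoint links of length at least $\lambda$. We first arrange many of them into ladders.

Cut $R_1,\dots,R_r$ into $p\le3m/h^{12}$ arcs, each containing at most $h^{12}$ ends of members of $\mathcal Q$. Let $M$ be the simple graph on these arcs in which two arcs are adjacent if a member of $\mathcal Q$ joins them. Disjoint cycles of length at least $h$ in $M$ give disjoint long cycles in $G$. By Theorem~\ref{thm:mnsw}, with $h$ in place of $l$, we can therefore delete $\mathcal O(h\nu)$ vertices of $M$ so that no cycle of length at least $h$ is left. The deleted arcs meet at most $m/4$ members of $\mathcal Q$. By the Erd\H{o}s-Gallai theorem~\cite{EG}, at most $hp$ edges of $M$ remain.

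Call an edge of $M$ \emph{heavy} if it represents at least $h^{10}$ members of $\mathcal Q$. The remaining edges that are not heavy represent at most $h^{11}p\le m/4$ members. So heavy edges represent at least $m/2$ members, and a maximal matching of heavy edges has size
\[ N\ge m/(4h^{12})\ge h^2\nu. \]

Consider an edge of this matching, with arcs $I$ and $J$. Order its links along $I$, keep every $h^4$-th, and apply the Erd\H{o}s-Szekeres theorem to the order along $J$. We obtain a \emph{ladder} with $30h^2+1$ \emph{rungs}, which are links appearing in the same or opposite order on $I$ and $J$. A \emph{face} is the cycle formed by two consecutive rungs and the subpaths of $I$ and $J$ between them. Each face has length at least $2\lambda$, and its side on $I$ contains ends of at least $h^4$ members of $\mathcal Q$. The $N$ ladders, each taken as the union of its faces, are disjoint.

Delete one edge from each face, alternately on $I$ and on $J$. Each ladder becomes a tree, consisting of a path through all the rungs with some pendant paths attached. Let $T$ be the resulting forest. If two faces of a ladder are at least $h+2$ positions apart, then every path in $T$ between them contains $h$ whole rungs, and so has length at least $l$.

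Starting from $T$, repeatedly add a path of $G$ that meets the current graph exactly in its two ends. We require that neither end was an end of a path added earlier, and that no cycle of length less than $l$ arises. Let $H$ be the final graph, let $q$ be the number of added paths, and let $X$ be the set of their ends. The graph $H$ has maximum degree at most $4$, and its cycle space has dimension at least $q-N$. Deleting a vertex lowers this dimension by at most $3$. All cycles of $H$ are long, so the \ep{} theorem gives $q\le N+\mathcal O(\nu n)$. Hence $|X|\le3N$.

Divide each ladder into $10$ \emph{zones} of $3h^2$ consecutive faces. A vertex lies in at most two faces, so at least $4N$ zones avoid $X$. Fix such a zone, and number the faces $F_i$ of its ladder consecutively so that $F_0$ is in the middle of the zone. Put $s_i=1+i(h+3)$.

\begin{claim}\label{cl:local}
Let $|a|\le s_h$. Let $P$ be a path in $G-X$ from $u\in F_a$ to $v\in H$ with no inner vertex in $H$. Then $v\in F_i$ for some $i$ with $|i-a|\le h+1$.
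\end{claim}
\begin{proof}
Suppose not. Any $u$--$v$ path in $H$ stays in $T$ until it first reaches $X\cup\{v\}$. The faces $F_i$ with $|i-a|\le h+1$ lie in the zone, so they avoid $X\cup\{v\}$. Hence every $u$--$v$ path in $H$ has length at least $l$. But then $P$ could have been added to $H$.
\end{proof}

For $1\le s\le s_h$, let $L_s=\bigcup_{|i|>s}F_i$, and let $D_s$ be the component of $G-X-L_s$ containing $F_0$. Apply Claim~\ref{cl:local} to consecutive vertices of $H$ along a path starting in $F_0$. This shows two things:
\begin{itemize}
\item every vertex of $H$ in $D_s$ lies in a face $F_i$ with $|i|\le s$;
\item every vertex of $L_s\setminus X$ with a neighbour in $D_s$ lies in a face $F_i$ with $s<|i|\le s+h+2$.
\end{itemize}
Call $D_{s_h}$ the \emph{territory} of the zone. Territories of different zones are disjoint. Otherwise some path in $G-X$ with no inner vertex in $H$ would join a vertex of $H$ in one territory to a vertex of $H$ in the other, contrary to Claim~\ref{cl:local}. So at most $\nu$ territories contain a long cycle, and we can choose $3N$ zones whose territories contain none. In each of them, \emph{mark} $h^4$ ends of members of $\mathcal Q$ on the side of $F_0$ in $I$.

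\begin{claim}\label{cl:cut}
For each chosen zone there is a set $X'$ with $|X'|\le100h^3$ such that at least $h^4/2$ of its marked vertices lie outside $\beta(X\cup X')$.
\end{claim}
\begin{proof}
We try to construct cycles $C_i\subseteq D_{s_i}$ for $0\le i\le h$, starting with $C_0=F_0$, such that $|C_i|\ge(i+1)\lambda$ and $C_i$ misses at most $ih^3/2$ marked vertices. The territory has no long cycle, so $C_h$ cannot exist. Let $C_i$ be the last cycle that we can construct.

Suppose that $G-X$ contains more than $100h^3$ disjoint $C_i$--$L_{s_i}$ paths. They end in at most $2(h+2)$ faces, all contained in $D_{s_{i+1}}$. These faces and $C_i$ have fewer than $l$ vertices each. Cut each of the faces into at most $5h$ arcs with at most $\lambda/4$ vertices. Cut $C_i$ into at most $8h$ arcs with at most $\lambda/4$ vertices and at most $h^3/2$ marked vertices. Two of the paths join the same two arcs. Merging $C_i$ with the corresponding face produces a suitable $C_{i+1}$, a contradiction.

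Hence some set $X'$ of at most $100h^3$ vertices separates $C_i$ from $L_{s_i}$ in $G-X$. Every component of $G-X-X'$ that meets $C_i$ lies in $D_{s_i}$, and so has no long cycle. Thus $C_i$ avoids $\beta(X\cup X')$, and it contains at least $h^4/2$ marked vertices.
\end{proof}

Let $Y$ be the set of marked vertices given by Claim~\ref{cl:cut}, over all $3N$ chosen zones. The union of $X$ and all the sets $X'$ shows that $\rho(Y)\le3N+300Nh^3$. On the other hand, $Y$ meets at least $3Nh^4/2$ members of the firm family $\mathcal Q$, so $\rho(Y)\ge Nh^4/2$. As $h$ is large, this is a contradiction. \qed

\section{Conclusions}

We have determined $f(l,k)$ for even $l$, and up to an additive $k-1$ for odd $l$, whenever $l$ is at least polylogarithmic in $k$. The natural target is the equality $f(l,k)=(k-1)l$ for all $l\ge C\log k$, with $C$ an absolute constant. Two gaps separate Theorem~\ref{thm:main} from this statement.

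\begin{itemize}
\item \textbf{Odd lengths:} If $l$ is odd, a bipartite graph has no cycle of length exactly $l$, and our induction pays $l+1$ vertices for each cycle it removes. Complete bipartite graphs need only about $l/2$ vertices per cycle, so we expect this loss to be an artefact of the proof. The conjecture of Birmel\'e, Bondy and Reed remains open for large odd $l$, where we know that $f(l,2)\in\{l,l+1\}$. It also remains open for $l\ge6$ below our threshold.

\item \textbf{The logarithmic range:} For $l<(\log_22k)^c$ we do not improve Theorem~\ref{thm:mnsw}. The main losses are the factor $h^{15}$ in Lemma~\ref{lem:ladder} and the polylogarithmic number of merges. It would be interesting to know whether $f(l,k)\le kl+\mathcal O(k\log k)$ holds for all $k$ and $l$.
\end{itemize}

\end{document}
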